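\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hl}{h^0_{(2)}}

\begin{document}

\title[Atiyah's question for holomorphic sections]{A note on Atiyah's question for holomorphic sections over projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $L^2$-Betti numbers of a compact manifold with torsion-free nilpotent fundamental group are integers. We show that the holomorphic counterpart of this fact fails, and that the holomorphic form of Atiyah's rationality question has a negative answer. In every dimension $n\ge 2$ there is a smooth projective variety with such a fundamental group, carrying an ample line bundle whose square integrable sections on the universal covering have transcendental von Neumann dimension (Theorem \ref{main}). We also obtain a compact complex manifold with a transcendental $L^2$-Hodge number and integral $L^2$-Betti numbers (Corollary \ref{hodge}).
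\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:} We work over $\C$, and write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $E$ be a holomorphic vector bundle on a compact complex manifold $X$, and let $\tilde X\to X$ be a connected Galois covering with group $\Gamma$. Fix Hermitian metrics on $X$ and $E$. If $\{s_\nu\}$ is an orthonormal basis of the space of $L^2$ holomorphic sections of $E$ over $\tilde X$, then the von Neumann dimension of this space is
$$\hl(X,E):=\int_X\sum_\nu|s_\nu|^2 .$$
It does not depend on the metrics. When no covering is named, we mean the universal one. A \emph{tower} is the sequence of coverings $X_j=\tilde X/\Gamma_j$ given by a decreasing sequence of normal subgroups $\Gamma_j\subset\Gamma$ of finite index with trivial intersection.

Let $A=V/\Lambda$ be an Abelian variety of dimension $g$. For any Hermitian form $h$ on $V$ we put
$$\chi(h):=\frac1{g!}\int_A\Big(\frac{\sqrt{-1}}2\,\partial\bar\partial\, h(z,z)\Big)^g .$$
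No integrality is required of $h$. If $h$ is the first Chern class of a line bundle, then $\chi(h)$ is the Euler characteristic of that bundle. We write $h>0$ when $h$ is positive definite.

\medskip

Von Neumann dimensions are real numbers by definition, but two classical results force many of them to be integers.

\begin{Theorem}\label{known}
Let $X$ be a smooth projective variety and $\tilde X\to X$ a Galois covering with group $\Gamma$.
\begin{itemize}
\item[(i)] For every vector bundle $E$, the alternating sum of the von Neumann dimensions of the $L^2$ Dolbeault cohomology groups of $E$ equals $\chi(X,E)$. In particular $\hl(X,K_X\otimes L)=h^0(X,K_X\otimes L)$ for $L$ ample \textup{(\cite{At}; see also \cite{Ko})}.
\item[(ii)] If $\Gamma$ is torsion-free and nilpotent, then every $L^2$-Betti number of the covering is an integer. This holds for any compact manifold $X$ \textup{(\cite{Li}; see also \cite{Lu}, Ch.~10)}.
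\end{itemize}
\end{Theorem}

Atiyah asked in \cite{At} whether an individual $L^2$-Betti number can be irrational. The same question arises for the individual terms in (i), which belong to the coherent $L^2$-cohomology of Campana--Demailly \cite{CD} and Eyssidieux \cite{Ey}. Is $\hl(X,E)$ always rational, and is it an integer when $\Gamma$ is torsion-free? Our main result answers both questions in the negative.

\begin{Theorem}\label{main}
For every $n\ge2$ there are a smooth projective variety $X$ of dimension $n$, with torsion-free nilpotent fundamental group, and an ample line bundle $L$ on $X$, such that $\hl(X,L)$ is transcendental. Moreover:
\begin{itemize}
\item[(i)] There is a smooth projective surface $S$, with torsion-free nilpotent fundamental group, carrying an ample line bundle $L$ with
$$\hl(S,L)=\frac{8\sqrt3}{5}.$$
Every positive rational number equals $\hl(S,E)$ for some vector bundle $E$ on $S$.
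\item[(ii)] There is a smooth projective curve with a Galois covering whose group is torsion-free nilpotent, and a line bundle for which $\hl$ is transcendental. The value $2/3$ occurs in the same way on a curve of genus $5$.
\item[(iii)] For each of the pairs $(X,E)$ above and every tower,
$$\lim_{j\to\infty}\frac{h^0(X_j,E)}{\deg(X_j/X)}=\hl(X,E).$$
\end{itemize}
\end{Theorem}

Transcendental values also occur for invariants which involve no choice of a bundle.

\begin{Corollary}\label{hodge}
There exist
\begin{itemize}
\item[(i)] a smooth projective threefold $Y'$ such that $\hl(Y',T_{Y'})$ is transcendental;
\item[(ii)] a compact complex manifold $Y$ of dimension $7$ whose $L^2$-Hodge number $h^{2,0}_{(2)}(Y)=\hl(Y,\Omega_Y^2)$ is transcendental.
\end{itemize}
Both have torsion-free nilpotent fundamental group, so all their $L^2$-Betti numbers are integers.
\end{Corollary}

\begin{Remark}
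Our groups are nilpotent of class two, which is the least possible. Indeed, if $\Gamma$ is free Abelian, then $\hl(X,E)$ is the average of $h^0(X,E\otimes\alpha)$ over the unitary characters $\alpha$ of $\Gamma$. By semicontinuity this average is the generic value, hence an integer. We make no claim about the $L^2$-Hodge numbers of K\"ahler manifolds.
\end{Remark}

\begin{Remark}
Irrational $L^2$-Betti numbers were found by Austin \cite{Au}, Grabowski \cite{Gra} and Pichot--Schick--\.Zuk \cite{PSZ}, using groups with arbitrarily large finite subgroups. Theorem \ref{known}(ii) excludes such examples for our groups. Real-valued dimensions are also familiar when $\Gamma$ acts only projectively, as in Gromov's twisting argument \cite{Gr}; in Theorem \ref{main} the action is linear. We know of no earlier irrational value of $\hl$ on a smooth projective variety.
\end{Remark}

\begin{Remark}
The varieties we use are fiber products of Abelian varieties over $\PP^n$. They go back to Sommese--Van de Ven \cite{SV}, and to the nilpotent K\"ahler groups of Campana \cite{Ca} and Carlson--Toledo \cite{CT}. We show that on them $\hl$ is the integral of a Riemann--Roch polynomial over a slice of the ample cone (Theorem \ref{formula}). The integrand is a cohomological rank function in the sense of Jiang--Pareschi \cite{JP}. The idea of getting irrational and transcendental numbers by integrating over slices of the ample cone of an Abelian variety is due to Cutkosky \cite{Cu} and K\"uronya--Lozovanu--Maclean \cite{KLM}, who applied it to volumes of divisors.
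\end{Remark}

\section{Definitions and technical results}

We collect here the topological and analytic facts needed in the proof.

\begin{Theorem}[\cite{FL}, Sec.~9; \cite{GM}, II.1.2]\label{lef}
Let $T$ be a smooth connected variety of dimension $N$ and $\varphi:T\to\PP^m$ a quasi-finite morphism. Let $\Pi\subset\PP^m$ be a linear subspace of codimension $c$ such that $\varphi$ is proper over a neighborhood of $\Pi$. Then $\pi_i(T,\varphi^{-1}\Pi)=0$ for $i\le N-c$.
\end{Theorem}

The next lemma is the usual invariance of von Neumann dimension, in a form which allows projective actions.

\begin{Lemma}\label{dim}
Let a discrete group $\Delta$ act freely, properly, cocompactly and isometrically on Riemannian manifolds $Y$ and $Y'$, with fundamental domains $F$ and $F'$. Let $\mathcal L$ and $\mathcal L'$ be the spaces of $L^2$ sections of Hermitian bundles on $Y$ and $Y'$. Suppose that each $\gamma\in\Delta$ is lifted to isometries of the two bundles, giving unitary operators $\tau_\gamma$ and $\tau'_\gamma$. Let $\cS\subset\mathcal L$ and $\cS'\subset\mathcal L'$ be closed subspaces with $\tau_\gamma\cS=\cS$ and $\tau'_\gamma\cS'=\cS'$. If there is a bounded bijection $r:\cS\to\cS'$ with $r\tau_\gamma=\tau'_\gamma r$ for all $\gamma$, then
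$$\int_F\sum_\nu|s_\nu|^2=\int_{F'}\sum_\nu|s'_\nu|^2$$
for orthonormal bases $\{s_\nu\}$ of $\cS$ and $\{s'_\nu\}$ of $\cS'$.
\end{Lemma}

\begin{proof}
The unitary part $U$ of the polar decomposition of $r$ also intertwines $\tau_\gamma$ and $\tau'_\gamma$. Extend it by zero on $\cS^\perp$. In terms of Hilbert--Schmidt norms, the two sides are $\|U1_F\|^2$ and $\|1_{F'}U\|^2$. We have
$$\|U1_F\|^2=\sum_\gamma\|1_{\gamma F'}U1_F\|^2=\sum_\gamma\|1_{F'}U1_{\gamma^{-1}F}\|^2=\|1_{F'}U\|^2 .\qedhere$$
\end{proof}

\begin{Definition}
Let $A=V/\Lambda$ be an Abelian variety and $h$ a Hermitian form on $V$. A \emph{bundle of slope $h$} is a holomorphic Hermitian bundle on $A$ which is locally isomorphic, holomorphically and isometrically, to a trivial bundle with the metric $e^{-\pi h(z,z)}\|\cdot\|^2$. Its fiber is a separable Hilbert space, possibly of infinite dimension.
\end{Definition}

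Every line bundle on $A$ has a metric of this kind, with slope its first Chern class. Slopes add under tensor products. For any $h$, give the trivial line bundle on $V$ the metric $e^{-\pi h(z,z)}$ and take the Hilbert direct sum over the sheets of $V\to A$. This is a bundle of slope $h$, which we denote by $\cH_h$.

We need the following version of Mumford's index theorem (\cite{Mu}, \S16).

\begin{Proposition}\label{van}
Let $\mathcal E$ be a bundle of slope $h$ on $A$.
\begin{itemize}
\item[(a)] If $h$ is negative definite on a subspace of dimension $s$, then $H^i(A,\mathcal E)=0$ for $i<s$.
\item[(b)] If $h>0$, then $H^i(A,\mathcal E)=0$ for $i>0$. If in addition $\mathcal E$ has finite rank $r$, then $h^0(A,\mathcal E)=r\chi(h)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The Dolbeault--Grothendieck lemma holds for forms with values in a Hilbert space, so the cohomology is computed by smooth $\mathcal E$-valued forms. Choose linear coordinates with $h(z,z)=\sum\lambda_j|z_j|^2$, and declare the $d\bar z_j$ orthonormal.

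The operator $D_j=\partial/\partial\bar z_j$ is globally defined on sections of $\mathcal E$. Its formal adjoint is locally $D_j^*=-\partial/\partial z_j+\pi\lambda_j\bar z_j$, so $[D_j,D_l^*]=\pi\lambda_j\delta_{jl}$. Hence the Laplacian $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ acts on the coefficient of $d\bar z_J$ as
$$\sum_{j\notin J}D_j^*D_j+\sum_{j\in J}D_jD_j^*\ \ge\ \pi\sum_{j\notin J}\max(-\lambda_j,0)+\pi\sum_{j\in J}\max(\lambda_j,0).$$
In the degrees $i=|J|$ under consideration, the right-hand side is a positive constant. Thus $\Box$ is invertible on $L^2$ forms. It is locally a scalar elliptic operator, so the Sobolev estimates apply to each coordinate of the fiber and can be summed. Therefore $\Box^{-1}$ preserves smooth forms.

Let $\alpha$ be smooth and $\bar\partial$-closed, and put $\beta=\Box^{-1}\alpha$. The form $\bar\partial^*\bar\partial\beta=\alpha-\bar\partial\bar\partial^*\beta$ is $\bar\partial$-closed and lies in the image of $\bar\partial^*$, so it vanishes. Hence $\alpha$ is exact. The last assertion follows from Riemann--Roch, since the curvature of $\mathcal E$ is scalar.
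\end{proof}

\begin{Lemma}\label{fock}
Let $\{s_\nu\}$ be an orthonormal basis of the space of entire functions $s$ on $V$ with $\int_V|s|^2e^{-\pi h(z,z)}<\infty$. Then $\int_A\sum_\nu|s_\nu|^2e^{-\pi h(z,z)}$ equals $\chi(h)$ if $h>0$, and equals $0$ otherwise.
\end{Lemma}

\begin{proof}
Write $h(z,z)=\sum\lambda_j|z_j|^2$ and use the Lebesgue measure in these coordinates. Monomials are orthogonal on every polydisc centered at $0$. If some $\lambda_j\le0$, no monomial is square integrable and the space is zero. Otherwise the monomials form an orthogonal basis, with $\|z^a\|^2=\prod_j a_j!/(\pi^{a_j}\lambda_j^{a_j+1})$. The integrand is then the constant $\prod_j\lambda_j$, whose integral is $\chi(h)$.
\end{proof}

\begin{Lemma}\label{exact}
Let $X\subset A$ be a smooth subvariety and $K_\bullet\to\cO_X$ a finite resolution by vector bundles. Let $\mathcal E$ be a holomorphic Hilbert bundle on $A$. Then $K_\bullet\otimes\mathcal E$ is a resolution of the sheaf of holomorphic sections of $\mathcal E|_X$.
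\end{Lemma}

\begin{proof}
At a point outside $X$ the complex $K_\bullet$ is split exact. At a point of $X$, choose coordinates with $X=\{z_1=\dots=z_c=0\}$. By uniqueness of minimal resolutions over the local ring, $K_\bullet$ is the direct sum of a split exact complex and the Koszul complex of $z_1,\dots,z_c$. Taylor expansion shows that $z_1,\dots,z_c$ is a regular sequence on the germs of Hilbert-valued holomorphic functions, and that the quotient consists of such germs on $X$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $n\ge1$ and $k\ge2$. For $i=1,\dots,k$ let $B_i=V_i/\Lambda_i$ be an Abelian variety of dimension $n$, and $f_i:B_i\to\PP^n$ a finite morphism. Put
$$A=\prod_iB_i=V/\Lambda,\qquad X=\{b\in A\mid f_1(b_1)=\dots=f_k(b_k)\}.$$
We compose the $f_i$ with general automorphisms of $\PP^n$. By Kleiman's transversality theorem, the scheme $X$ is then smooth of dimension $n$.

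Let $H_i=f_i^*\cO(1)$, and let $h_i>0$ be its Hermitian form on $V_i$. We use the same symbols for their pull-backs to $A$ and $V$. We identify $\R^{k-1}$ with $\{t\in\R^k\mid\sum t_i=0\}$ through the first $k-1$ coordinates, and set
$$h_t=\sum_{i=1}^kt_ih_i=\sum_{j<k}t_j(h_j-h_k).$$

\subsection{The nilpotent covering}

Let $U\subset\PP^{k(n+1)-1}$ be the open set of points $[v_1:\dots:v_k]$ with all $v_i\in\C^{n+1}$ nonzero. It is a principal $(\C^*)^{k-1}$-bundle over $(\PP^n)^k$. Let $T\to A$ be its pull-back by $\prod f_i$, and put $\Gamma=\pi_1(T)$. There is a central extension
$$0\to\Z^{k-1}\to\Gamma\to\Lambda\to0,$$
so $\Gamma$ is torsion-free and nilpotent.

The morphism $T\to U$ is finite. The preimage of the linear space $\Pi=\{v_1=\dots=v_k\}\subset U$ projects isomorphically onto $X$, and we identify it with $X$.

\begin{Proposition}\label{pi}
The variety $X$ is connected. The homomorphism $\pi_1(X)\to\Gamma$ is surjective, and it is an isomorphism if $n\ge2$.
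\end{Proposition}

\begin{proof}
We have $\dim T-\operatorname{codim}\Pi=kn+k-1-(k-1)(n+1)=n$. Apply Theorem \ref{lef}.
\end{proof}

Let $\tilde X\to X$ be the covering with group $\Gamma$. We now describe it in coordinates.

The map $f_i$ is given by a vector of theta functions $\vartheta_i:V_i\to\C^{n+1}\setminus\{0\}$, normalized so that $\|\vartheta_i\|^2e^{-\pi h_i(z,z)}$ is periodic. The universal covering of $T$ is
$$V\times\C^{k-1}\to T,\qquad (z,w)\mapsto\big(z,[\e(-w_1)\vartheta_1:\dots:\e(-w_{k-1})\vartheta_{k-1}:\vartheta_k]\big).$$
The subgroup $\Z^{k-1}$ acts by translations in $w$. The ratios $\|v_j\|/\|v_k\|$ are functions on $T$. Consequently, for $t\in\R^{k-1}$ and $t\cdot w=\sum_{j<k}t_jw_j$, the function
\begin{equation}\label{inv}
|\e(t\cdot w)|^2e^{-\pi h_t(z,z)}\quad\text{is $\Gamma$-invariant.}
\end{equation}

Let $\hat X\subset V$ be the preimage of $X$. On $\hat X$ we have $\vartheta_j=u_j\vartheta_k$ for nowhere vanishing holomorphic functions $u_1,\dots,u_{k-1}$, and
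$$\tilde X=\{(z,w)\in\hat X\times\C^{k-1}\mid \e(w_j)=u_j(z)\text{ for all }j<k\}.$$
Write $|u|^{t}=\prod_{j<k}|u_j|^{t_j}$. By \eqref{inv}, the weights $|u|^{-2t}$ and $e^{-\pi h_t(z,z)}$ on $\hat X$ differ by a positive continuous $\Lambda$-periodic factor.

\subsection{Restriction of sections}

Let $E$ be a bundle of finite rank $r$ and slope $q$ on $A$. Assume that
\begin{equation}\label{small}
q+h_{t^0}\le\frac1k\sum_{i=1}^kh_i\quad\text{for some }t^0\in\R^{k-1}.
\end{equation}
Define
$$\Omega=t^0+\{t\mid t_i-t_j<1\text{ for all }i,j\le k\},\qquad P=\{t\in\R^{k-1}\mid q+h_t>0\}.$$
The set $\Omega$ is a translate of the open Voronoi cell of the root lattice $A_{k-1}=\Z^{k-1}$. Up to a null set it is a fundamental domain for this lattice.

\begin{Lemma}\label{cell}
We have $P\subset\Omega$. For $t\in\Omega$ we have $q+h_t<\sum_ih_i$.
\end{Lemma}

\begin{proof}
Put $t'=t-t^0$, so that $q+h_t\le\sum_i(\frac1k+t'_i)h_i$. If $t\in P$, then the $k$ numbers $\frac1k+t_i'$ are positive. Their sum is $1$, so any two of them differ by less than $1$, and $t\in\Omega$. If $t\in\Omega$, then $t_i'=\frac1k\sum_j(t_i'-t_j')<1-\frac1k$.
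\end{proof}

\begin{Proposition}\label{res}
Let $t\in\Omega$, and let $\mathcal E$ be any bundle of slope $q+h_t$ on $A$. Then the restriction $H^0(A,\mathcal E)\to H^0(X,\mathcal E|_X)$ is bijective.
\end{Proposition}

\begin{proof}
The diagonal of $\PP^n\times\PP^n$ is the degeneracy locus of $\cO^{n+1}\to\cO(1,0)\oplus\cO(0,1)$, and it has the expected codimension. The Eagon--Northcott complex (\cite{La}, App.~B.2) therefore resolves its structure sheaf. This complex has length $n$ and starts with $\cO$. Its term in degree $p\ge1$ is a sum of bundles $\cO(-a,-b)$ with $a,b\ge1$.

Take this resolution for each pair of factors $(j,k)$, $j<k$, of $(\PP^n)^k$. The corresponding partial diagonals meet transversally, so the tensor product of these complexes resolves the small diagonal. Pulling back by the flat morphism $\prod f_i$, we get a resolution $K_\bullet\to\cO_X$ with $K_0=\cO_A$. For $p\ge1$, the bundle $K_p$ is a sum of line bundles
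$$N=\bigotimes_{i\in I}H_i^{-a_i},\qquad a_i\ge1,\qquad p\le(|I|-1)n .$$

By Lemma \ref{cell}, the slope of $N\otimes\mathcal E$ is negative definite on $\bigoplus_{i\in I}V_i$. This space has dimension $|I|n>p$. Proposition \ref{van} gives $H^i(A,K_p\otimes\mathcal E)=0$ whenever $p\ge1$ and $i\le p$. So the quotient complex $(K_\bullet/K_0)\otimes\mathcal E$ has no hypercohomology in degrees $\le0$. The assertion now follows from Lemma \ref{exact}.
\end{proof}

\subsection{The dimension formula}

\begin{Theorem}\label{formula}
Assume \eqref{small}. Then, for the covering $\tilde X\to X$ and every tower,
$$\hl(X,E|_X)=r\int_P\chi(q+h_t)\,dt=\lim_{j\to\infty}\frac{h^0(X_j,E)}{\deg(X_j/X)} .$$
\end{Theorem}

\begin{proof}
\emph{Step 1: Fourier series along the center.} For an $L^2$ section $s$ of $E$ on $\tilde X$, put
$$s_t(z)=\sum_{w:\,(z,w)\in\tilde X}s(z,w)\,\e(t\cdot w),\qquad z\in\hat X,\ t\in\Omega .$$
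The sum runs over a coset of $\Z^{k-1}$, and $|\e(t\cdot w)|=|u(z)|^t$. By Parseval's identity, $s\mapsto(s_t)_t$ is a unitary map onto the direct integral over $\Omega$ of the spaces $L^2(\hat X,E;|u|^{-2t})$. Its inverse is
\begin{equation}\label{inverse}
s(z,w)=\int_\Omega s_t(z)\,\e(-t\cdot w)\,dt .
\end{equation}

On a small ball in $\hat X$ choose a holomorphic branch $w(z)$. There $s_t(z)\e(-t\cdot w(z))$ is the Fourier series with coefficients $s(z,w(z)+m)$, $m\in\Z^{k-1}$. Holomorphic sections form a closed subspace of the $L^2$ sections on the ball. Hence $s$ is holomorphic if and only if $s_t$ is holomorphic for almost all $t$.

The space of $L^2$ holomorphic sections on $\tilde X$ is thus the direct integral of the subspaces $\cS_t\subset L^2(\hat X,E;|u|^{-2t})$ of holomorphic sections. For any such space, the value of $\sum_\nu|s_\nu|^2$ at a point is the squared Hilbert--Schmidt norm of the evaluation map at that point. So \eqref{inverse} gives
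\begin{equation}\label{plan}
\hl(X,E|_X)=\int_\Omega\delta(t)\,dt,\qquad \delta(t)=\int_X\sum_\nu|s_{t,\nu}|^2\,|u|^{-2t},
\end{equation}
where $\{s_{t,\nu}\}$ is an orthonormal basis of $\cS_t$.

\emph{Step 2: Computation of $\delta(t)$.} Fix $t\in\Omega$. Let $\mathcal F_t$ be the space of holomorphic sections of $E$ on $V$ which are square integrable for the weight $e^{-\pi h_t(z,z)}$. The two weights on $\hat X$ are comparable, and $A$ and $X$ are compact. By the mean value inequality,
$$\mathcal F_t=H^0(A,E\otimes\cH_{h_t}),\qquad\cS_t=H^0(X,E\otimes\cH_{h_t}|_X),$$
and the restriction $\mathcal F_t\to\cS_t$ is bounded. It is bijective by Proposition \ref{res}.

For $\lambda\in\Lambda$ consider the operator
$$(\tau_\lambda s)(z)=e^{-\pi h_t(z,\lambda)-\frac\pi2h_t(\lambda,\lambda)}\,s(z+\lambda).$$
It is unitary on both spaces, because the two weights differ by a periodic factor. It also commutes with the restriction. By Lemma \ref{dim} we may therefore compute $\delta(t)$ from $\mathcal F_t$.

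Since $V$ is simply connected, the pull-back of $E$ to $V$ is $\cO^r$ with the metric $e^{-\pi q(z,z)}\|\cdot\|^2$. Lemma \ref{fock} gives $\delta(t)=r\chi(q+h_t)$ for $t\in P$, and $\delta(t)=0$ for $t\in\Omega\setminus P$. As $P\subset\Omega$, the first equality of the theorem follows from \eqref{plan}.

\emph{Step 3: Towers.} Let $\rho$ be a finite-dimensional unitary representation of $\Gamma$ in which each $m\in\Z^{k-1}$ acts by $\e(-t\cdot m)$. Consider the $\rho$-equivariant functions on $V\times\C^{k-1}$ of the form $\e(-t\cdot w)g(z)$, with $g$ holomorphic over an open subset of $A$. They are the local sections of a vector bundle $\mathcal G_\rho$ on $A$ of rank $\dim\rho$. By \eqref{inv}, the expression $\|g\|^2e^{-\pi h_t(z,z)}$ defines a metric on $\mathcal G_\rho$, so this bundle has slope $h_t$. Its restriction to $X$ is the flat bundle of $\rho$.

Let $\Sigma$ be the union of $\partial\Omega$ and the zero set in $\overline\Omega$ of the polynomial $\chi(q+h_t)$. This polynomial is nonzero, since its leading form is a positive multiple of $\prod_it_i^n$. So $\Sigma$ is a closed null set. For $t\in\Omega\setminus\Sigma$, Propositions \ref{res} and \ref{van} give
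$$h^0(X,E\otimes\mathcal G_\rho|_X)=\delta(t)\dim\rho .$$
For arbitrary $t$, the mean value inequality bounds the left-hand side by $C\dim\rho$, with $C$ depending only on $(X,E)$.

The direct image of $\cO_{X_j}$ is the flat bundle of the regular representation of $\Gamma/\Gamma_j$. This representation splits into parts of equal dimension, one for each character of $\Z^{k-1}/(\Z^{k-1}\cap\Gamma_j)$. Every nonzero $m\in\Z^{k-1}$ lies outside $\Gamma_j$ for large $j$. By Weyl's criterion, these characters become equidistributed in $\R^{k-1}/\Z^{k-1}$. The proportion of them in $\Sigma$ tends to zero, and $\delta$ is continuous. Hence $h^0(X_j,E)/\deg(X_j/X)$ tends to $\int_\Omega\delta(t)\,dt$.
\end{proof}

\subsection{The examples}

Let $(B,\Theta)$ be a principally polarized Abelian variety of dimension $n$, with Hermitian form $\theta$. For $d\ge2$ the system $|d\Theta|$ is base point free, so $n+1$ general sections define a finite morphism $B\to\PP^n$. We take $B_i=B$ and $h_i=d\theta$ for all $i$.

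A real symmetric $k\times k$ matrix $Q$ defines the Hermitian form $Q\otimes\theta=\sum Q_{ij}\theta(z_i,z_j)$ on $V$. It is positive definite exactly when $Q$ is, and $\chi(Q\otimes\theta)=(\det Q)^n$. The form $h_t$ corresponds to $d\cdot\operatorname{diag}(t_1,\dots,t_k)$. Condition \eqref{small} holds with $t^0=0$ if all eigenvalues of $Q$ are at most $d/k$. We write $p_i:A\to B$ for the projections, and put
$$c_n=\int_{-1}^1(1-x^2)^n\,dx\in\mathbb Q .$$

\textbf{Transcendental values.} Take $k=3$, $d=9$, and the ample line bundle
$$L=\cO_A\big(p_1^*\Theta+p_2^*\Theta+(p_1+p_2)^*\Theta+p_3^*\Theta\big),\qquad
Q=\begin{pmatrix}2&1&0\\1&2&0\\0&0&1\end{pmatrix}.$$
The eigenvalues of $Q$ are $3,1,1$, so Theorem \ref{formula} applies. Substitute $2+9t_1=x+y$ and $2+9t_2=x-y$. The determinant becomes $(x^2-y^2-1)(5-2x)$, and $P$ becomes the region $1<x<\frac52$, $y^2<x^2-1$. Integrating in $y$ gives
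$$\hl(X,L|_X)=\frac{2c_n}{81}\int_1^{5/2}(x^2-1)^{n+\frac12}(5-2x)^n\,dx .$$

Let $R(x)=(x^2-1)^{n+1}(5-2x)^n$, and expand $R(\cosh v)=\sum_{m\ge0}a_m\cosh(mv)$. This is a finite sum with $a_m\in\mathbb Q$. The substitution $x=\cosh v$ turns the last integral into
$$a_0v_0+\sum_{m\ge1}\frac{a_m}m\sinh(mv_0),\qquad v_0=\log\frac{5+\sqrt{21}}2 .$$
The numbers $\sinh(mv_0)$ are algebraic, while $v_0$ is transcendental by Lindemann's theorem. Finally $a_0=\frac1\pi\int_0^\pi R(\cos\phi)\,d\phi\neq0$, because $R$ has constant sign on $(-1,1)$. Hence $\hl(X,L|_X)$ is transcendental.

By Proposition \ref{pi}, the covering $\tilde X$ is universal for $n\ge2$. This proves the first assertion of Theorem \ref{main}. The case $n=1$ gives the first assertion of (ii).

\textbf{The surface $S$.} Take $n=k=2$ and $d=6$, and put $S=X$. Let $L=\cO_A(p_1^*\Theta+p_2^*\Theta+(p_1+p_2)^*\Theta)$. Its matrix has eigenvalues $3$ and $1$, and $\chi(q+h_t)=(3-36t^2)^2$. Therefore
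$$\hl(S,L|_S)=\int_{|t|<\sqrt3/6}(3-36t^2)^2\,dt=\frac{9\sqrt3}6\cdot\frac{16}{15}=\frac{8\sqrt3}5 .$$

Next let $N\ge2$, let $[N]$ be multiplication by $N$ on $A$, and put $E_N=[N]_*(H_1\otimes H_2)$. This bundle has rank $N^8$ and slope $(h_1+h_2)/N^2$, so it satisfies \eqref{small}. We get
$$\hl(S,E_N|_S)=N^8\cdot6^4\int_{|t|<N^{-2}}(N^{-4}-t^2)^2\,dt=\frac{6^4c_2}{N^2}.$$
Any positive rational number can be written as $6^4c_2\cdot a/b$ with positive integers $a$ and $b$. It is attained by the direct sum of $4ab$ copies of $E_{2b}|_S$. This proves (i).

\textbf{The curve of genus $5$.} Take $n=1$ and $k=d=2$. Then $X$ has bidegree $(2,2)$ in $B\times B$, so $X^2=8$ and $X$ has genus $5$. The line bundle $H_1$ satisfies \eqref{small} with $t^0=-\frac12$. Thus
$$\hl(X,H_1|_X)=\int_{-1}^04(1+t)(-t)\,dt=\frac23 .$$

This completes (ii). Part (iii) is the second equality of Theorem \ref{formula}, so Theorem \ref{main} is proved.

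\subsection{Applications}

We now prove Corollary \ref{hodge}. Let $(X,L)$ be the transcendental example of dimension $n\ge2$.

\begin{Lemma}\label{zero}
The bundles $\cO_X$, $L^{-1}$, $T_X$ and $\Omega_X^p$ with $p<n$ have no nonzero $L^2$ holomorphic sections on $\tilde X$.
\end{Lemma}

\begin{proof}
For $\cO_X$ and $L^{-1}$, condition \eqref{small} holds and $P$ is empty, so Theorem \ref{formula} applies. The bundle $T_X$ is a subbundle of the trivial bundle $T_A|_X$.

For forms we use the argument of Cao--Xavier \cite{CX} and Jost--Zuo \cite{JZ}. Give $\tilde X$ the complete K\"ahler metric $\omega$ induced by a flat metric on $V$. Let $\varrho$ be the distance from a base point. Then $\omega=d\beta$ with $|\beta|\le C(1+\varrho)$. An $L^2$ holomorphic $p$-form $\eta$ on a complete K\"ahler manifold is harmonic, hence closed \cite{Gr}.

Choose cut-off functions $\psi_a$ which equal $1$ for $\varrho\le a$, vanish for $\varrho\ge2a$, and satisfy $|d\psi_a|\le C/a$. The form $\eta\wedge\bar\eta\wedge\omega^{n-p}$ is a nonzero constant multiple of $|\eta|^2\omega^n$. By Stokes' theorem,
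$$\int_{\tilde X}\psi_a|\eta|^2\le C'\Big|\int_{\tilde X} d\psi_a\wedge\beta\wedge\eta\wedge\bar\eta\wedge\omega^{n-p-1}\Big|\le C''\int_{a\le\varrho\le2a}|\eta|^2 .$$
The right-hand side tends to $0$ as $a\to\infty$, so $\eta=0$.
\end{proof}

Let $L^\times\to X$ be the principal $\C^*$-bundle of $L$. Its Atiyah bundle $\cA$ is an extension of $T_X$ by $\cO_X$. Embed $\C^*$ in $G=PGL_2(\C)$ by $s\mapsto\operatorname{diag}(s,1)$. The induced principal $G$-bundle has Atiyah bundle
$$\cA_G=\cA\oplus L\oplus L^{-1}.$$

We shall use the following observation twice. Let $y:Y\to X$ be a holomorphic fiber bundle with compact simply connected fiber, and let $\mathcal W$ be $T_Y$ or $\Omega^2_Y$. Then $\pi_1(Y)=\Gamma$, and $y_*\mathcal W$ is a vector bundle. Holomorphic sections of $\mathcal W$ on $\tilde Y$ are the same as holomorphic sections of $y_*\mathcal W$ on $\tilde X$. By compactness the two $L^2$ norms are equivalent. Lemma \ref{dim} then gives
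\begin{equation}\label{push}
\hl(Y,\mathcal W)=\hl(X,y_*\mathcal W).
\end{equation}

\begin{proof}[Proof of Corollary \ref{hodge}]
(i) Take $n=2$ and $Y'=\PP(\cO_X\oplus L)$. The direct image of $T_{Y'}$ is $\cA_G$. By \eqref{push} and Lemma \ref{zero}, we have $\hl(Y',T_{Y'})=\hl(X,L)$.

(ii) We first construct the fiber. Let $\Delta\subset G$ be the orientation-preserving subgroup of the reflection group of the compact right-angled hyperbolic dodecahedron. It is a cocompact lattice, generated by the half-turns about the edges. The three half-turns at a vertex have product $1$.

Put $M=G/\Delta$ and $\sigma=\operatorname{diag}(-1,1)$, and let $C=\C/\Lambda_C$ be an elliptic curve. Consider the involution $\iota(g\Delta,c)=(\sigma g\Delta,-c)$ of $M\times C$. Blow up its fixed locus and divide by $\iota$. The result is a compact complex manifold $F$ of dimension $4$. The left action of $\C^*$ on $M$ commutes with $\iota$, so it induces an action on $F$.

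We claim that $F$ is simply connected. Let $\tilde\Delta\subset SL_2(\C)$ be the preimage of $\Delta$, and let $\tilde\sigma\in SL_2(\C)$ be a lift of $\sigma$. Let $\mathcal D$ be the group of automorphisms of $SL_2(\C)\times\C$ consisting of the deck transformations $\tilde\Delta\times\Lambda_C$ and the lifts
$$\iota_{\gamma,\mu}(g,c)=(\tilde\sigma g\gamma^{-1},\mu-c),\qquad\gamma\in\tilde\Delta,\ \mu\in\Lambda_C,$$
of $\iota$. Blowing up does not change the fundamental group. By Armstrong's theorem \cite{Ar}, $\pi_1(F)$ is the quotient of $\mathcal D$ by the subgroup generated by the elements with a fixed point.

Every lift $\gamma$ of a half-turn has trace zero, so it is conjugate to $\tilde\sigma$. Hence $\iota_{\gamma,\mu}$ has a fixed point for every $\mu$. Comparing two such elements, we see that $\Lambda_C$ dies in $\pi_1(F)$, and that all lifts of half-turns have the same image $\xi$. Since $\gamma^{-1}=-\gamma$ is also such a lift, $\xi^2=1$ and $-1$ dies. The relation at a vertex gives $\xi^3=1$, so $\xi=1$. Thus all of $\mathcal D$ dies, which proves the claim.

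Now take $n=3$, and let $y:Y\to X$ be the bundle with fiber $F$ associated with $L^\times$. Then $\dim Y=7$. Let $y_0:Y_0\to X$ be the associated bundle with fiber $M\times C$. Its tangent bundle is $y_0^*(\cA_G\oplus\cO_X)$, so
$$y_{0*}\Omega^2_{Y_0}=\textstyle\bigwedge^2\big(\cA^*\oplus L^{-1}\oplus L\oplus\cO_X\big).$$
The involution $\iota$ acts by $+1$ on $\cA^*$ and by $-1$ on the other three summands. Over any open subset of $X$, the holomorphic forms on $Y$ are the $\iota$-invariant holomorphic forms on $Y_0$. Hence
$$y_*\Omega^2_Y=\textstyle\bigwedge^2\cA^*\oplus\cO_X\oplus L^{-1}\oplus L .$$
The first summand is an extension of $\Omega_X^1$ by $\Omega_X^2$. By Lemma \ref{zero}, only $L$ has nonzero $L^2$ holomorphic sections. So \eqref{push} gives $h^{2,0}_{(2)}(Y)=\hl(X,L)$, which is transcendental.

Both $Y'$ and $Y$ have torsion-free nilpotent fundamental group, so their $L^2$-Betti numbers are integers by Theorem \ref{known}(ii).
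\end{proof}

\end{document}
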